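\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\type}{\operatorname{type}}

\title{High Dimensional Expanders from Covers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dikstein proved that a high dimensional expander \(X\) with nearly uniform and moderately dense links contains a high dimensional expander \(Y\) that has a connected \(\Gamma\)-cover, for any group \(\Gamma\) whose Cayley complex has expanding links. The subcomplex \(Y\) keeps all edges of \(X\) and a constant fraction of its faces, and it can be found in expected polynomial time.

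We give a short proof of this theorem in every dimension \(d\ge2\). We first label the edges of \(X\) so that the labels are evenly spread in every link, a condition that does not involve the multiplication of \(\Gamma\). One deterministic calculation then shows that any such labeling works. The only theorems quoted in the proof are Hoeffding's inequality and the algorithmic Lov\'asz Local Lemma.
\end{abstract}

\section{Introduction}
A large expander graph can be built as a random cover of a small one \cite{BL06}. For high dimensional expanders (HDXs), which are simplicial complexes whose links are expander graphs, this method meets a topological obstacle: the small complex may be simply connected. Accordingly, the classical bounded-degree constructions are algebraic \cite{LSV05,KO18}.

Dikstein \cite{Dik23} got around the obstacle by deleting faces. He labels the edges of a complex \(X\) at random by generators of a group \(\Gamma\), and discards each face containing a triangle whose labels do not multiply to the identity. The labels then define a cover of what is left. The difficulty is to prove that what is left still expands. The purpose of this paper is to give a simple proof that it does.

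\subsection{Our contribution}
We reprove the main theorem of \cite{Dik23}, with the same hypotheses and all of its conclusions.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]
Let \(\Gamma\) be a group with a finite generating set \(S\) whose Cayley complex has expanding links. Let \(X\) be a good enough HDX whose links have nearly uniform weights and at least logarithmic degrees. In expected polynomial time one can find a subcomplex \(Y\subseteq X\) and a labeling \(f\) of its edges by \(S\) such that:
\begin{enumerate}
\item \(Y\) is an HDX with the same underlying graph as \(X\).
\item \(f\) defines a connected \(\Gamma\)-cover of \(Y\), and hence a finite connected cover for each finite quotient of \(\Gamma\).
\item \(Y\) contains a \(1/\mathrm{poly}(|S|)\) fraction of the faces of \(X\).
\end{enumerate}
\end{theorem}

\subsection{Overview of the proof}
The construction and the use of the Local Lemma are Dikstein's. What changes is the analysis. In \cite{Dik23} each link of \(Y\) is studied as a random graph. This takes one theorem on sampling the vertices of an expander and another on sampling its edges, which rests on a weighted version of the converse expander mixing lemma of \cite{BL06}. The resulting bipartite pieces are assembled by a composition claim, and the measure obtained is then compared with the measure of the actual link. Connectivity of the cover has its own family of bad events. Three observations replace all of this.
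\begin{enumerate}
\item \emph{It is enough to control the labels on \(X\) itself.} We ask that in every link the vertices be evenly split according to their labels towards the face, and that the edges with any one label look like the whole link. Both requirements pass from a face to its subfaces by averaging, so they need only be arranged at the top.
\item \emph{Bounded test functions suffice.} A union bound handles test functions with values in \([-1,1]\). The large values of any other test function are harmless, simply because the link of \(X\) is an expander.
\item \emph{The weights of \(Y\) should be likelihood ratios.} A likelihood ratio is a martingale, so the weight of a face of any dimension can be read off from its own labels. The quadratic form of a link of \(Y\) then reduces directly to that of a link of the Cayley complex.
\end{enumerate}

\subsection{Related works}
We use the notion of HDX from \cite{DK17}. The closest work is \cite{Dik23}, and we know of no other proof of its main theorem. That paper also contains a sparsification theorem for vertex colorings and a derandomization for small links, which we do not discuss. Ben Yaacov, Dikstein and Maor \cite{BDM24} apply the Local Lemma to links in a different construction.

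Our individual tools are familiar. Averaging a quadratic form over links is Garland's method \cite{Gar73}. Separating light and heavy contributions goes back to Kahn and Szemer\'edi \cite{FKS89}; we need only a crude form of it, and a matrix concentration inequality \cite{Tro12} could be used instead. Comparing a subgraph with a sparse pseudorandom host is a standard viewpoint in extremal graph theory, see \cite{CFZ14}.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} fixes the definitions and states the two quoted results. Section~\ref{sec:main} states and proves the theorem.

\section{Preliminaries}\label{sec:prelim}
We write \(A=(1\pm\eps)^jB\) if \((1-\eps)^jB\le A\le(1+\eps)^jB\), and we abbreviate \(\sigma\cup\{u\}\) to \(\sigma u\). Logarithms are natural. Weights given to an algorithm are rational.

\subsection{Classical probability}
\begin{theorem}[Hoeffding \cite{Hoe63}]\label{thm:hoeffding}
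Let \(Z_i\in[-1,1]\) be independent, and let \((p_i)\) be a probability vector with all \(p_i\le\kappa\). Then for \(t>0\),
\[
\PP\Big[\Big|\sum_ip_i(Z_i-\E Z_i)\Big|>t\Big]\le2\exp(-t^2/2\kappa).
\]
\end{theorem}

\begin{theorem}[Local Lemma \cite{EL75}, in the form of \cite{MT10}]\label{thm:lll}
Consider \(M\) events, each determined by a subset of a finite family of independent variables. Suppose that each event shares variables with at most \(K\ge1\) others and has probability at most \(1/(3(K+1))\). Sample all variables, and as long as some event holds, resample its variables. This process avoids all the events after at most \(M\) resamplings in expectation.
\end{theorem}

\subsection{Expander graphs}
A weighted graph is a symmetric distribution on oriented edges \((u,v)\). Its marginal on the vertices defines \(\E x\) and \(\norm{x}=(\E x^2)^{1/2}\) for real functions \(x\). The graph is a \emph{\(\rho\)-expander} if all nontrivial eigenvalues of its random walk lie in \([-\rho,\rho]\). Equivalently,
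\begin{equation}\label{eq:mixing}
\big|\E[x(u)y(v)]-\E x\,\E y\big|\le\rho\norm{x}\norm{y}\qquad\text{for all }x,y.
\end{equation}
Since the walk is self-adjoint, it suffices to check this for \(x=y\) with \(\E x=0\) and \(\norm x=1\).

\subsection{Simplicial complexes and high dimensional expanders}
Let \(X\) be a pure \(d\)-dimensional complex with positive weights \(\nu\) on its \(d\)-faces. Here \(X(j)\) is the set of faces with \(j+1\) vertices. For any face \(\sigma\), including \(\emptyset\), put \(\nu(\sigma)=\sum_{t\in X(d),\,t\supseteq\sigma}\nu(t)\). The \emph{link} of \(\sigma\) is \(X_\sigma=\{\tau\setminus\sigma:\sigma\subseteq\tau\in X\}\). If \(|\sigma|=k\), its vertices (for \(k\le d\)) and oriented edges (for \(k\le d-1\)) carry the distributions
\begin{equation}\label{eq:link}
\nu_\sigma(u)=\frac{\nu(\sigma u)}{(d+1-k)\,\nu(\sigma)},\qquad
\nu_\sigma(u,v)=\frac{\nu(\sigma uv)}{(d+1-k)(d-k)\,\nu(\sigma)}.
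\end{equation}
These are the laws of the next one and the next two vertices of a random ordered \(d\)-face that begins with \(\sigma\). They do not change when \(\nu\) is rescaled. We write \(\norm{\cdot}_\sigma\) for the norm under \(\nu_\sigma\). Whenever the right-hand sides are defined,
\begin{equation}\label{eq:average}
\nu_\sigma(u)=\E_{w\sim\nu_\sigma}\nu_{\sigma w}(u),\qquad
\nu_\sigma(u,v)=\E_{w\sim\nu_\sigma}\nu_{\sigma w}(u,v).
\end{equation}
A finite complex \(X\) is a \emph{\(\rho\)-HDX} if the graph of \(X_\sigma\) is a \(\rho\)-expander for every \(\sigma\) with \(|\sigma|\le d-1\).

\subsection{Simplicial covers}
A \emph{labeling} assigns to each oriented edge an element \(f(u,v)\) of a group \(\Gamma\), with \(f(v,u)=f(u,v)^{-1}\). We set \(f(u,u)=e\). A face is \emph{satisfied} if \(f(u,v)f(v,w)=f(u,w)\) for all its vertices \(u,v,w\).

If every face of \(Y\) is satisfied, the \emph{\(\Gamma\)-cover} \(Y^f\) has vertex set \(Y(0)\times\Gamma\) and faces
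\[
\{(v,gf(u,v)):v\in\sigma\}\qquad(u\in\sigma\in Y,\ g\in\Gamma),
\]
each weighted like \(\sigma\). A face containing \(u\) has exactly one lift through \((u,g)\), so the projection to \(Y\) is an isomorphism on links of nonempty faces. A walk from \(u\) to \(v\) whose labels multiply to \(g'\) lifts to a walk from \((u,g)\) to \((v,gg')\). Hence \(Y^f\) is connected if \(Y\) is connected and the label products of the closed walks at some vertex generate \(\Gamma\).

\subsection{The clique complex of a Cayley graph}
Let \(S=S^{-1}\) be a finite generating set of \(\Gamma\) with \(e\notin S\). The Cayley graph joins \(g\) to \(gs\) for \(s\in S\). Let \(C=C(\Gamma,S)\) be the complex of its cliques with at most \(d+1\) vertices. We assume that \(C\) is pure of dimension \(d\). Its \(d\)-faces may have equal weights, or any positive weights invariant under left multiplication. As in \cite{Dik23}, we call \(C\) a \(\rho\)-HDX if the links of its \emph{nonempty} faces with at most \(d-1\) vertices are \(\rho\)-expanders.

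\section{High dimensional expanders from covers}\label{sec:main}
\begin{definition}[\cite{Dik23}]\label{def:suitable}
Let \(X\) be a finite pure \(d\)-dimensional complex, and let \(Q\) be the largest number of \(d\)-faces containing a vertex. Then \(X\) is \emph{\((c,r,\eta)\)-suitable} if it is an \(\eta\)-HDX and, for every face \(\sigma\) with \(1\le|\sigma|\le d-1\):
\begin{enumerate}
\item All degrees in the graph of \(X_\sigma\) are at least \(c(1+\log Q)\).
\item The probability of each vertex of \(X_\sigma\) is within a factor \(r\) of \(1/|X_\sigma(0)|\), and that of each unoriented edge is within a factor \(r\) of \(1/|X_\sigma(1)|\).
\end{enumerate}
\end{definition}

\begin{theorem}[Main]\label{thm:main}
For all integers \(d\ge2\) and \(m\), and every \(r>1\), there are \(c>1\) and \(\eta>0\) with the following property. Suppose that \(|S|=m\) and that \(C(\Gamma,S)\) is a \(d\)-dimensional \(\frac\lambda2\)-HDX, where \(\lambda<1\). Then every \((c,r,\eta)\)-suitable \(d\)-dimensional complex \(X\) has a labeling \(f\) by \(S\) and a weighted subcomplex \(Y\), containing all vertices and edges of \(X\), such that:
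\begin{enumerate}
\item \(Y\) is a \(d\)-dimensional \(\lambda\)-HDX.
\item All faces of \(Y\) are satisfied, and the \(\Gamma\)-cover \(Y^f\) is connected.
\item \(|Y(j)|\ge(2r^2)^{-j}m^{-\binom{j+1}2}|X(j)|\) for \(0\le j\le d\).
\end{enumerate}
A randomized algorithm finds \(f\) and \(Y\) in expected polynomial time.
\end{theorem}

Any fixed value of \(r\) gives \cite[Theorem 3.2]{Dik23}. From now on, constants in \(O(\cdot)\) depend only on \(d\) and \(m\).

\subsection{Notation for the proof}\label{sec:notation}
Let \(f\) be a labeling of \(X\) by \(S\). The \emph{type} of a vertex \(v\) of \(X_\sigma\) is \(\type_\sigma(v)=(f(w,v))_{w\in\sigma}\in S^\sigma\). For \(s\in S\) and functions \(x,y\) on \(X_\sigma(0)\), let
\[
\Delta_{\sigma,s}(x,y)=\E_{(u,v)\sim\nu_\sigma}\Big[x(u)y(v)\Big(\one[f(u,v)=s]-\frac1m\Big)\Big].
\]

\begin{definition}
The labeling \(f\) is \emph{\(\eps\)-balanced} if:
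\begin{itemize}
\item[(V)] \(\nu_\sigma\{v:\type_\sigma(v)=a\}=(1\pm\eps)m^{-|\sigma|}\) whenever \(|\sigma|\le d\) and \(a\in S^\sigma\).
\item[(E)] \(|\Delta_{\sigma,s}(x,y)|\le5\eps\norm x_\sigma\norm y_\sigma\) whenever \(|\sigma|\le d-1\), for all \(s,x,y\).
\end{itemize}
\end{definition}

The \emph{pruning} of \(X\) is the complex \(Y\) of all satisfied faces. It contains every vertex and edge of \(X\).

To weight it, choose an ordered \(d\)-face \((g_0=e,g_1,\dots,g_d)\) of \(C\) with probability proportional to its weight, and put \(h(i,j)=g_i^{-1}g_j\). The possible arrays \(h\) correspond to the \(\Gamma\)-orbits of ordered \(d\)-faces, and the probability of an array is proportional to the weight of these faces. So the law of \(h\) is invariant under permuting the indices. For \(\sigma=\{v_0,\dots,v_{k-1}\}\in X\) we may therefore define
\[
L(\sigma)=m^{\binom k2}\,\PP\big[h(i,j)=f(v_i,v_j)\text{ for all }i<j<k\big].
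\]
This is the likelihood of the labels on \(\sigma\) under \(h\), divided by their likelihood under uniform labeling.

We have \(L(\sigma)>0\) exactly when \(\sigma\in Y\). Indeed, \(h(i,j)h(j,l)=h(i,l)\) always holds. Conversely, if \(\sigma\) is satisfied, the elements \(g_i=f(v_0,v_i)\) obey \(g_i^{-1}g_j=f(v_i,v_j)\), so they form a clique, which lies in a \(d\)-face of \(C\). We give each \(d\)-face \(t\) the weight
\[
\omega(t)=\nu(t)L(t).
\]

We also record that in a \((c,r,\eta)\)-suitable complex,
\begin{equation}\label{eq:flat}
\nu_\tau(v)\le r^2/|X_\tau(0)|\qquad\text{whenever }1\le|\tau|\le d.
\end{equation}
For \(|\tau|<d\) this follows from the bound on vertex weights. For \(|\tau|=d\), write \(\tau=\sigma u\). Then \(\nu_\tau(v)\) is proportional to \(\nu_\sigma(u,v)\), so its values differ by a factor of at most \(r^2\).

\subsection{The proof}
We use two lemmas, which are proved in the next two subsections. All the randomness is in the first.

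\begin{lemma}\label{lem:labeling}
For all \(d\ge2\), \(m\), \(r>1\) and rational \(\eps\in(0,\frac12)\) there is \(c>1\) such that every \((c,r,\eps)\)-suitable \(d\)-dimensional complex has an \(\eps\)-balanced labeling by \(S\). It can be found in expected polynomial time.
\end{lemma}

\begin{lemma}\label{lem:expansion}
Let \(\eps\in(0,\frac12)\) and \(\rho\le1\). If \(X\) is an \(\eps\)-HDX, \(f\) is \(\eps\)-balanced and \(C\) is a \(\rho\)-HDX, then \((Y,\omega)\) is a pure \(d\)-dimensional \((\rho+O(\eps))\)-HDX.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a rational \(\eps=\eps(d,m)\in(0,\frac12)\) for which the error \(O(\eps)\) in Lemma~\ref{lem:expansion} is at most \(1/m\). Set \(\eta=\eps\), and take \(c\) and \(f\) from Lemma~\ref{lem:labeling}. Let \(Y\) be the pruning. It can be computed with its weights in polynomial time, given \(f\) and the finite table describing the law of \(h\).

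\medskip\noindent\textbf{\(Y\) is a \(\lambda\)-HDX.}
The link of \(e\) in \(C\) has \(m\) vertices and no loops, so its random walk has trace \(0\). This forces \(1\le(m-1)\frac\lambda2\). Hence \(\frac\lambda2+\frac1m\le\lambda\), and Lemma~\ref{lem:expansion} applies. In particular \(Y\) is connected.

\medskip\noindent\textbf{The cover is connected.}
Fix a vertex \(u\) and let \(s\in S\). By (V) for \(\{u\}\), there is a neighbor \(v\) with \(f(u,v)=s\). By (V) for \(\{u,v\}\), there is a common neighbor \(w\) with \(f(u,w)=f(v,w)=s\). The closed walk \(u,v,w,u\) lies in \(Y\), and its label product is \(s\cdot s\cdot s^{-1}=s\). These products generate \(\Gamma\).

\medskip\noindent\textbf{\(Y\) has many faces.}
Fix an ordered \(j\)-face \((\gamma_0,\dots,\gamma_j)\) of \(C\), and pick an ordered \(j\)-face \((v_0,\dots,v_j)\) of \(X\) uniformly. For \(i=1,\dots,j\) in turn, replace \(v_i\) by a uniformly random vertex in the link of the other \(j\) vertices. Each step preserves the uniform distribution. By (V) and \eqref{eq:flat}, whatever happened earlier, step \(i\) achieves \(f(v_l,v_i)=\gamma_l^{-1}\gamma_i\) for all \(l<i\) with probability at least \((1-\eps)m^{-i}/r^2\). If every step does so, the final face is satisfied. Multiplying these probabilities gives item~3. The same argument, resampling from the link measures, gives the same bound when faces are counted according to \(\nu\).
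\end{proof}

\subsection{Proof of Lemma~\ref{lem:labeling}}
\paragraph{Reduction to the top links.}
It suffices to obtain (V) for \(|\sigma|=d\) and (E) for \(|\sigma|=d-1\), since both conditions pass to smaller faces by \eqref{eq:average}. For (V), a type with respect to \(\sigma\) splits into \(m\) types with respect to \(\sigma w\), and we average over \(w\). For (E), Cauchy--Schwarz gives
\[
|\Delta_{\sigma,s}(x,y)|=\Big|\E_{w\sim\nu_\sigma}\Delta_{\sigma w,s}(x,y)\Big|
\le5\eps\E_{w\sim\nu_\sigma}\big[\norm x_{\sigma w}\norm y_{\sigma w}\big]\le5\eps\norm x_\sigma\norm y_\sigma .
\]

Label the edges independently and uniformly from \(S\). As \(S=S^{-1}\), the label is uniform in either orientation. For \(\sigma\in X(d-2)\), let \(B_\sigma\) be the event that (E) fails at \(\sigma\), or that (V) fails at \(\sigma u\) for some \(u\in X_\sigma(0)\). We need to avoid all the \(B_\sigma\). Fix \(\sigma\) and put
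\[
n=|X_\sigma(0)|\le2Q,\qquad D=c(1+\log Q),\qquad\alpha=\eps^6m^{-2d}/(4r^2).
\]
We take \(c\) large enough that \(4\exp(-\alpha D)\le1\).

\paragraph{Condition (V).}
For \(\tau=\sigma u\), the vertices of \(X_\tau\) have independent uniform types. There are at least \(D\) of them, so by \eqref{eq:flat} each has probability at most \(r^2/D\). Apply Theorem~\ref{thm:hoeffding} with \(t=\eps m^{-d}\), and take a union bound over \(u\) and the \(m^d\) types. This part of \(B_\sigma\) has probability at most \(4Qm^d\exp(-\alpha D)\).

\paragraph{Condition (E) for bounded functions.}
Fix \(s\in S\) and \(x,y\in\{\pm1\}^n\). To each edge of \(X_\sigma\) attach the average of \(x(u)y(v)\one[f(u,v)=s]\) over its two orientations. These variables are independent, and \(\Delta_{\sigma,s}(x,y)\) is the deviation of their weighted average from its mean. There are at least \(nD/2\) edges, so each has weight at most \(2r/(nD)\). By Theorem~\ref{thm:hoeffding},
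\[
\PP\big[|\Delta_{\sigma,s}(x,y)|>\eps^3\big]\le2\exp(-\alpha nD).
\]
Take a union bound over \(s,x,y\) and use bilinearity. Except with probability \(2m(4\exp(-\alpha D))^n\le8m\exp(-\alpha D)\), we get
\begin{equation}\label{eq:bounded}
|\Delta_{\sigma,s}(x,y)|\le\eps^3\norm x_\infty\norm y_\infty\qquad\text{for all }s\text{ and all real }x,y.
\end{equation}

\paragraph{Condition (E) for all functions.}
We show that \eqref{eq:bounded} implies (E). Write \(\Delta=\Delta_{\sigma,s}\) and let \(\norm x_\sigma=\norm y_\sigma=1\). Split \(x=x'+x''\) with \(x'=x\cdot\one[|x|\le1/\eps]\), and split \(y\) likewise. Then \(|\Delta(x',y')|\le\eps\) by \eqref{eq:bounded}. Also \(\E|x''|\le\eps\E x^2=\eps\). Since \(X_\sigma\) is an \(\eps\)-expander, \eqref{eq:mixing} gives
\[
|\Delta(x'',y)|\le\E\big[|x''(u)|\,|y(v)|\big]\le\E|x''|\,\E|y|+\eps\le2\eps.
\]
In the same way \(|\Delta(x',y'')|\le2\eps\). The three terms add up to \(\Delta(x,y)\), which proves (E).

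\paragraph{Applying the Local Lemma.}
We have shown that
\[
\PP[B_\sigma]\le12Qm^d\exp\big(-\alpha c(1+\log Q)\big).
\]
The event \(B_\sigma\) depends only on edges of \(d\)-faces containing \(\sigma\). So if \(B_\sigma\) and \(B_{\sigma'}\) share a variable, there are intersecting \(d\)-faces \(t\supseteq\sigma\) and \(t'\supseteq\sigma'\). Given \(\sigma\), there are at most \(Q\) choices of \(t\), then \((d+1)Q\) choices of \(t'\), and then \((d+1)^2\) choices of \(\sigma'\). We may thus take \(K=(d+1)^3Q^2\). For \(c\) large in terms of \(d,m,\alpha\), we have \(\PP[B_\sigma]\le1/(3(K+1))\) for every \(Q\ge1\), and Theorem~\ref{thm:lll} applies.

Each \(B_\sigma\) can be tested in polynomial time. Condition (V) is a summation, and (E) says that the rational quadratic forms \(5\eps(\norm x_\sigma^2+\norm y_\sigma^2)-2\Delta_{\sigma,s}(x,y)\) are positive semidefinite. \qed

\subsection{Proof of Lemma~\ref{lem:expansion}}
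For \(\sigma=\{v_0,\dots,v_{k-1}\}\in Y\) with \(k\le d\), write \(N=m^k\) and \(a_u=\type_\sigma(u)\). Condition the random array \(h\) to agree with \(f\) on \(\sigma\), and let \(p\) denote the resulting law of
\[
a=(h(i,k))_{i<k},\qquad b=(h(i,k+1))_{i<k},\qquad s=h(k,k+1),
\]
as well as its marginals. When \(k=d\), only \(a\) is defined. By the definition of \(L\),
\begin{equation}\label{eq:ratio}
L(\sigma u)=L(\sigma)\,N\,p(a_u),\qquad L(\sigma uv)=L(\sigma)\,N^2m\,p(a_u,a_v,f(u,v)).
\end{equation}

\begin{claim}\label{claim:weights}
For every \(\sigma\in X\), we have \(\omega(\sigma)=(1\pm\eps)^{d+1-|\sigma|}\,\nu(\sigma)L(\sigma)\).
\end{claim}
\begin{proof}
If \(\sigma\notin Y\), both sides vanish. For \(\sigma\in Y\) we use downward induction on \(k=|\sigma|\), the case \(k=d+1\) being the definition. For \(k\le d\),
\[
\omega(\sigma)=\frac1{d+1-k}\sum_u\omega(\sigma u)=(1\pm\eps)^{d-k}\,\nu(\sigma)\E_{u\sim\nu_\sigma}L(\sigma u).
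\]
By \eqref{eq:ratio} and (V), the last expectation is \(L(\sigma)\sum_ap(a)\,N\,\nu_\sigma\{u:a_u=a\}=(1\pm\eps)L(\sigma)\).
\end{proof}

Thus every face of \(Y\) has positive weight, so \(Y\) is pure of dimension \(d\). Now fix \(\sigma\in Y\) with \(k\le d-1\), allowing \(\sigma=\emptyset\). The claim, \eqref{eq:link} and \eqref{eq:ratio} describe its link:
\begin{align}
\omega_\sigma(u)&=(1+O(\eps))\,\nu_\sigma(u)\,N\,p(a_u),\label{eq:vertex}\\
\omega_\sigma(u,v)&=(1+O(\eps))\,\nu_\sigma(u,v)\,N^2m\,p(a_u,a_v,f(u,v)).\label{eq:edge}
\end{align}

The distribution \(p(a,b)\) on pairs of types satisfies \eqref{eq:mixing} with constant \(\rho\). Indeed, for \(k\ge1\) the conditioning fixes the face \(\{g_0,\dots,g_{k-1}\}\) of \(C\). The pair \((g_k,g_{k+1})\) is a random oriented edge of its link, and \(a,b\) are just new names for \(g_k,g_{k+1}\). For \(k=0\) there is a single type, and \eqref{eq:mixing} is trivial.

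Let \(x\) be a function on \(Y_\sigma(0)\) with mean \(0\) and norm \(1\) under \(\omega_\sigma\). Extend it by zero to \(X_\sigma(0)\), and let \(x_a(u)=x(u)\one[a_u=a]\). Define two functions on types:
\[
\bar x(a)=N\E_{\nu_\sigma}x_a,\qquad\hat x(a)=\sqrt N\,\norm{x_a}_\sigma .
\]
By Cauchy--Schwarz and (V), \(\bar x(a)^2\le(1+\eps)\hat x(a)^2\). Together with \eqref{eq:vertex} and \(\E_{\omega_\sigma}|x|\le1\), this gives
\begin{equation}\label{eq:moments}
\E_p\bar x=O(\eps),\qquad\E_p\hat x^2=1+O(\eps),\qquad\E_p\bar x^2\le1+O(\eps).
\end{equation}
Next, (E) and the expansion of \(X_\sigma\) show that for all \(a,b,s\),
\[
\Big|m\E_{\nu_\sigma}\big[x_a(u)x_b(v)\one[f(u,v)=s]\big]-\E_{\nu_\sigma}x_a\E_{\nu_\sigma}x_b\Big|\le(5m+1)\eps\norm{x_a}_\sigma\norm{x_b}_\sigma .
\]
We use \eqref{eq:edge} with \(\E_{\omega_\sigma}|x(u)x(v)|\le1\), and then this estimate:
\begin{align*}
\E_{\omega_\sigma}[x(u)x(v)]
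&=\sum_{a,b,s}p(a,b,s)\,N^2m\E_{\nu_\sigma}\big[x_a(u)x_b(v)\one[f(u,v)=s]\big]+O(\eps)\\
&=\E_p[\bar x(a)\bar x(b)]+O(\eps)\E_p[\hat x(a)\hat x(b)]+O(\eps).
\end{align*}
By \eqref{eq:moments}, the middle term is \(O(\eps)\). By \eqref{eq:mixing} for \(p\) and \eqref{eq:moments}, the first term has absolute value at most
\[
\Big(\E_p\bar x\Big)^2+\rho\E_p\bar x^2\le\rho+O(\eps).
\]
So \(Y_\sigma\) is a \((\rho+O(\eps))\)-expander. \qed

\begin{remark}
The measure on \(Y\) in \cite{Dik23} is obtained by drawing an array \(h\), and then an ordered \(d\)-face of \(X\) conditioned on having these labels. By (V), applied one vertex at a time, each array of labels has probability \((1\pm\eps)^dm^{-\binom{d+1}2}\) in \(X\). So that measure is proportional to \((1+O(\eps))\,\omega\). Equations \eqref{eq:vertex} and \eqref{eq:edge} hold for it too, and hence so does the theorem.
\end{remark}

\subsection{Instantiating the construction}
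For completeness we recall how \cite{Dik23} obtains families of finite complexes from the theorem. Suitable inputs include large complete complexes for \(X\), and groups from \cite{LSV05} for \(\Gamma\).

\begin{corollary}
In Theorem~\ref{thm:main}, let \(\lambda<\frac12\). For each normal subgroup \(\Gamma'\trianglelefteq\Gamma\) of finite index, reducing \(f\) modulo \(\Gamma'\) defines a connected cover of \(Y\) on the vertex set \(Y(0)\times\Gamma/\Gamma'\). It is a \(\frac\lambda{1-\lambda}\)-HDX with the same vertex links as \(Y\). Given the action of \(S\) on \(\Gamma/\Gamma'\), it can be built in time polynomial in its size.
\end{corollary}
\begin{proof}
The reduced labeling still satisfies every face of \(Y\), and the cover is given by an explicit formula. It is an image of \(Y^f\), so it is connected. Its links of nonempty faces are links of \(Y\). For the remaining link we use Oppenheim's theorem \cite{Opp18}: if a finite pure weighted complex of dimension at least \(2\) is connected and its vertex links are \(\lambda\)-expanders with \(\lambda<\frac12\), then its graph is a \(\frac\lambda{1-\lambda}\)-expander.
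\end{proof}

If \(\Gamma\) has infinitely many normal subgroups of finite index, these covers form an infinite family of bounded-degree HDXs.

\begin{thebibliography}{BDM24}
\bibitem[BDM24]{BDM24} I. Ben Yaacov, Y. Dikstein and G. Maor. Sparse high dimensional expanders via local lifts. \emph{APPROX/RANDOM}, 2024. arXiv:2405.19191.
\bibitem[BL06]{BL06} Y. Bilu and N. Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica} 26 (2006), 495--519.
\bibitem[CFZ14]{CFZ14} D. Conlon, J. Fox and Y. Zhao. Extremal results in sparse pseudorandom graphs. \emph{Advances in Mathematics} 256 (2014), 206--290.
\bibitem[Dik23]{Dik23} Y. Dikstein. New high dimensional expanders from covers. \emph{STOC}, 2023. Numbering follows arXiv:2211.13568.
\bibitem[DK17]{DK17} I. Dinur and T. Kaufman. High dimensional expanders imply agreement expanders. \emph{FOCS}, 2017.
\bibitem[EL75]{EL75} P. Erd\H{o}s and L. Lov\'asz. Problems and results on 3-chromatic hypergraphs and some related questions. In \emph{Infinite and Finite Sets}, North-Holland, 1975.
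\bibitem[FKS89]{FKS89} J. Friedman, J. Kahn and E. Szemer\'edi. On the second eigenvalue in random regular graphs. \emph{STOC}, 1989.
\bibitem[Gar73]{Gar73} H. Garland. \(p\)-adic curvature and the cohomology of discrete subgroups of \(p\)-adic groups. \emph{Annals of Mathematics} 97 (1973), 375--423.
\bibitem[Hoe63]{Hoe63} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58 (1963), 13--30.
\bibitem[KO18]{KO18} T. Kaufman and I. Oppenheim. Construction of new local spectral high dimensional expanders. \emph{STOC}, 2018.
\bibitem[LSV05]{LSV05} A. Lubotzky, B. Samuels and U. Vishne. Explicit constructions of Ramanujan complexes of type \(\tilde A_d\). \emph{European Journal of Combinatorics} 26 (2005), 965--993.
\bibitem[MT10]{MT10} R. Moser and G. Tardos. A constructive proof of the general Lov\'asz Local Lemma. \emph{Journal of the ACM} 57(2), 2010.
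\bibitem[Opp18]{Opp18} I. Oppenheim. Local spectral expansion approach to high dimensional expanders, Part I: Descent of spectral gaps. \emph{Discrete \& Computational Geometry} 59 (2018), 293--330.
\bibitem[Tro12]{Tro12} J. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics} 12 (2012), 389--434.
\end{thebibliography}

\end{document}
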